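\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\O}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\title{Explicit order conditions of every order for\\ modified Patankar-Runge-Kutta schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kopecz and Meister \cite{KM18a} characterized the two-stage modified Patankar-Runge-Kutta (MPRK) schemes of second order by explicit conditions on the Patankar-weight denominators. Explicit conditions have since been found up to order four. Beyond that, only nonlinear conditions involving the unknown stages are available. We give explicit necessary and sufficient conditions for every order and every number of stages. They are linear in the Patankar-weights and do not couple different constituents. Sufficiency holds for arbitrary denominators, and necessity holds under a regularity assumption which cannot be omitted. We also determine the minimal number of linear systems per step for the orders one to four. It is $1,2,3,4$ for regular denominators, and $1,2,4,6$ for denominators formed from the stage values of each constituent. In particular, we obtain an unconditionally linearly stable fourth order scheme of the latter kind with six linear systems, where the known scheme has ten.
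\end{abstract}

\section{Introduction}
A fully conservative production-destruction system (PDS) is a system of differential equations
\begin{equation}\label{eq:pds}
 y_i'=f_i(y)=P_i(y)-D_i(y),\qquad P_i=\sum_{j=1}^Np_{ij},\quad D_i=\sum_{j=1}^Np_{ji},\qquad i=1,\dots,N.
\end{equation}
Here $p_{ij}\ge0$ is the rate of transfer from constituent $j$ to constituent $i$, and $p_{ii}=0$. Throughout, the rates are continuous on $[0,\infty)^N$ and smooth, meaning $C^\infty$, on $(0,\infty)^N$. We also assume that positive initial values give positive solutions.

The sum of the constituents of \eqref{eq:pds} is constant in time. Burchard, Deleersnijder and Meister \cite{BDM03} found linearly implicit schemes of order one and two which preserve this sum and positivity for every step size. Kopecz and Meister defined the general class of modified Patankar-Runge-Kutta (MPRK) schemes, in which the only freedom beyond the Butcher tableau and the type of the stages lies in the Patankar-weight denominators (PWDs). They gave necessary and sufficient conditions on the PWDs for two-stage schemes of order two \cite{KM18a} and for three-stage schemes of order three \cite{KM18b}. Particular Patankar-type schemes of arbitrary order were constructed by \"Offner and Torlo \cite{OT20}.

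The closest work to ours is that of Izgin, Ketcheson and Meister \cite{IKeM25}. For order $p$ they obtain one condition for each $N$-colored rooted tree with at most $p$ nodes. These conditions are polynomial in the quotients of stage values and PWDs, so they contain the stages implicitly and couple the constituents. They are reduced to an explicit form up to order four. The same paper contains, for every $p$, the necessary condition that the last denominator be an approximation of order $p-1$.

A related question is how many linear systems a given order requires. Three do not suffice for order three if the PWDs are products of powers of stage values \cite{KM19}. The fourth order scheme of \cite{IKeM25} uses ten linear systems, and the reduction of this number to a minimum is posed as a problem in \cite{IKeM25} and \cite[Chapter~6]{Izg24}.

Our main result, Theorem~\ref{thm:main}, extends the theorem of \cite{KM18a} to all orders and all numbers of stages. Its conditions involve only the tableau, the PWDs and the exact solution, and they are linear in the reciprocals of the PWDs. The reason is that MPRK tableaux are non-negative. Some of the quadratic order conditions are therefore sums of squares, and these force each weight to be so accurate that all nonlinear terms drop out. This use of squares is modeled on the classical proof that positive Runge-Kutta weights enforce a high stage order, see \cite{Kra91}. We expand the stages around the exact solution, following Albrecht \cite{Alb87}, and we use triangular test equations in the manner of Butcher \cite{But16}.

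Section~\ref{sec:MPRK} recalls the schemes and introduces regular PWDs. The order conditions are proved in Section~\ref{sec:order}, and Section~\ref{sec:min} treats the minimal number of stages.

\section{Modified Patankar-Runge-Kutta schemes}\label{sec:MPRK}
Products, quotients and powers of vectors are taken componentwise, and $h$ denotes the step size. We put
\[
 Q_1(y)=\bigl(p_{ij}(y)\bigr)_{i,j}-\diag\bigl(D_i(y)\bigr),\qquad Q_0(y)=-\diag\bigl(D_i(y)\bigr).
\]
Let $(A,b)$ be an explicit $s$-stage Runge-Kutta tableau with non-negative entries, and let $c_k=\sum_\nu a_{k\nu}$. We treat the update as stage $s+1$ by setting $a_{s+1,\nu}=b_\nu$. The symbols $A$, $c$ and $C=\diag(c)$ always refer to the first $s$ stages. In this notation the definition of \cite{KM18a} reads as follows.

\begin{defn}
Let $\delta\in\{0,1\}$, $\delta_k=\delta$ for $k\le s$, and $\delta_{s+1}=1$. An \emph{MPRK scheme} is given by
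\begin{equation}\label{eq:MPRK}
 y^{(k)}=y^n+h\sum_{\nu<k}a_{k\nu}\Bigl(f(y^{(\nu)})+Q_{\delta_k}(y^{(\nu)})\,\eps^{(k)}\Bigr),\qquad
 \eps^{(k)}=\frac{y^{(k)}}{\pi^{(k)}}-1,
\end{equation}
for $k=1,\dots,s+1$, and $y^{n+1}=y^{(s+1)}$. The PWD $\pi^{(k)}$ is a positive vector which does not depend on $y^{(k)}$. We write $\sigma=\pi^{(s+1)}$.
\end{defn}

A step requires at most $s$ linear systems. For $y^n>0$ and $h>0$ all $y^{(k)}$ are positive, and $\sum_iy_i^{(k)}=\sum_iy_i^n$ if $\delta_k=1$, see \cite[Section~2]{KM18a}. If $\delta_k=0$, then $y_i^{(k)}\le y_i^n+h\sum_\nu a_{k\nu}P_i(y^{(\nu)})$. Hence the stages remain bounded as $h\to0$, whatever the PWDs are.

Let $y(t)$ be the solution of \eqref{eq:pds} with $y(0)=y^n$. The scheme has \emph{order $p$} if $y^{n+1}=y(h)+\O(h^{p+1})$ as $h\to0$ for every $N$, every PDS and every $y^n>0$. Since the PWDs change with the problem, a statement on necessity has to specify how they may do so.

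\begin{defn}
The PWDs are \emph{regular} if the following holds for all $N$ and $k$.
\begin{enumerate}
\item[(R1)] We have $\pi^{(k)}=\Phi_{N,k}\bigl(h,y^n,(p_{ij}(y^{(\nu)}))_{i,j,\,\nu<k}\bigr)$ with a fixed function $\Phi_{N,k}$. This function is positive and smooth up to the boundary near each point with $h=0$, $y^n>0$ and non-negative rates.
\item[(R2)] If all rates into and out of the last constituent vanish among these arguments, then $\pi^{(k)}_N=y_N^n$, and the other components are those which $\Phi_{N-1,k}$ gives when this constituent is deleted.
\end{enumerate}
We speak of \emph{stage-value PWDs} if $\pi^{(1)}=y^n$ and $\pi_i^{(k)}=F_k(y_i^{(1)},\dots,y_i^{(k-1)})$ for $k\ge2$, where the $F_k$ are fixed smooth positive functions with $F_k(x,\dots,x)=x$.
\end{defn}

The linear system for a stage has the identity matrix at $h=0$. By induction, the stages of a scheme with (R1) are smooth functions of the arguments listed there, and they equal $y^n$ at $h=0$. The same induction shows that stage-value PWDs are regular. The second, third and fourth order schemes of \cite{BDM03,KM18a,KM18b,IKeM25} have stage-value PWDs, once their auxiliary linear systems are counted as stages with weight zero.

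A scheme with regular PWDs sees, for small $h$, only the rates near $y^n$. We may therefore test it on any non-negative rates which are defined and smooth near $y^n$. Multiplication by a cutoff function with compact support in $(0,\infty)^N$ turns them into a PDS in the above sense.

\section{Order conditions for MPRK schemes}\label{sec:order}
We fix $p\ge1$, and all Landau symbols refer to $h\to0$. The \emph{depth} $d_k$ of a stage $k\le s$ is the least $d\ge1$ with $(b^TA^{d-1})_k>0$, and $d_k=\infty$ if there is none. Let
\[
 m_k=\begin{cases}\lfloor (p-d_k)/2\rfloor,&d_k\le p,\\-1,&d_k>p,\end{cases}
 \qquad\qquad \K=\{k\le s: c_k>0,\ d_k\le p\}.
\]
Since $a_{k\nu}>0$ implies $d_\nu\le d_k+1$, we have, for $d_k\le p$ and every $\nu$ with $a_{k\nu}>0$,
\begin{equation}\label{eq:m}
 2m_k+2\ge p+1-d_k,\qquad m_\nu+1\ge m_k,\qquad m_\nu+m_k+2\ge p+1-d_k.
\end{equation}
The order conditions will be expressed through
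\begin{equation}\label{eq:e}
 x^{(k)}=y(c_kh),\qquad e^{(k)}=\frac{x^{(k)}}{\pi^{(k)}}-1\quad(k\in\K),\qquad e^{(k)}=0\quad(k\notin\K).
\end{equation}

A \emph{word} $W$ is a product of $|W|\ge0$ factors, each equal to $A$ or $C$. A family $v=(v_1,\dots,v_s)$ of functions of $h$ is called \emph{negligible} if it is bounded and
\[
 b^TWv=\O(h^{p-|W|})\quad\text{for every word }W.
\]
For vector-valued $v_k$ this is required of each component. Negligible families form a vector space. We need four lemmas.

\begin{lem}\label{lem:negl}
\begin{enumerate}
\item[(a)] If $v$ is negligible, so are $hAv$ and $(\varphi(c_kh)v_k)_k$ for each smooth scalar or matrix function $\varphi$.
\item[(b)] If $v$ is bounded and $v_k=\O(h^{p+1-d_k})$ whenever $d_k\le p$, then $v$ is negligible.
\item[(c)] If $v$ is smooth at $h=0$ and $(v_k^2)_k$ is negligible, then $v_k=\O(h^{m_k+1})$ for all $k$.
\end{enumerate}
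\end{lem}
\begin{proof}
(a) The families $hAv$ and $hCv$ are negligible because $WA$ and $WC$ are words. Now expand $\varphi$ by Taylor's theorem with remainder $\O(h^p)$.

(b) Only words with $|W|<p$ matter, and $(b^TW)_k\neq0$ implies $d_k\le|W|+1$.

(c) Let $d_k\le p$. All terms of $\sum_j(b^TA^{d_k-1})_jv_j^2=\O(h^{p+1-d_k})$ are non-negative, and the coefficient of $v_k^2$ is positive. Hence $v_k$ vanishes at $h=0$ to order at least $\lceil(p+1-d_k)/2\rceil=m_k+1$. For $d_k>p$ only boundedness is claimed.
\end{proof}

For a smooth function $\varphi$, the quadrature error of stage $k$ is
\[
 \tau_k[\varphi]=h\sum_\nu a_{k\nu}\varphi(c_\nu h)-\int_0^{c_kh}\varphi(t)\,dt .
\]

\begin{lem}\label{lem:tau}
If $(A,b)$ has order $p$, then $(\tau_k[\varphi])_{k\le s}$ is negligible and $\tau_k[\varphi]=\O(h^{m_k+1})$ for $k\le s$.
\end{lem}
\begin{proof}
Write a given word as $W=C^{l_r}AC^{l_{r-1}}\cdots AC^{l_1}$. Suppose that the equations
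\begin{equation}\label{eq:chain}
 t'=1,\qquad z_1'=t^{l_1}G,\qquad z_j'=t^{l_j}z_{j-1}\quad(j=2,\dots,r)
\end{equation}
with zero initial values are integrated by the Runge-Kutta scheme, and that $G$ takes the value $v_k$ at stage $k$. Then the result for $z_r$ is $h^{1+|W|}b^TWv$. If $G$ vanishes along the exact solution, this is the local error of $z_r$.

We add the equation $w'=\varphi(t)$, $w(0)=0$, and choose first $G=w-\int_0^t\varphi$ and then the square of this function. It follows that $\tau[\varphi]$ and its square are negligible, and Lemma~\ref{lem:negl}(c) gives the estimate.
\end{proof}

By \eqref{eq:MPRK}, the stage errors $u^{(k)}=y^{(k)}-x^{(k)}$ satisfy
\begin{equation}\label{eq:err}
 u^{(k)}=\tau_k[y']+h\sum_\nu a_{k\nu}\bigl(f(y^{(\nu)})-f(x^{(\nu)})\bigr)+h\sum_\nu a_{k\nu}Q_{\delta_k}(y^{(\nu)})\eps^{(k)}
\end{equation}
for $k\le s+1$. The stages are bounded, and the rates are bounded on bounded sets and smooth near $y^n$. Therefore $f$ and $Q_\delta$ differ at $y^{(\nu)}$ and $x^{(\nu)}$ by $\O(|u^{(\nu)}|)$, and
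\begin{equation}\label{eq:taylor}
 f(y^{(\nu)})-f(x^{(\nu)})=J(c_\nu h)u^{(\nu)}+\O(|u^{(\nu)}|^2),\qquad J(t)=f'(y(t)).
\end{equation}
The next lemma shows that \eqref{eq:err} is in effect linear once the weights have about half the full accuracy. The influence of the PWDs is then carried by the family
\[
 \zeta^{(k)}=h\sum_\nu a_{k\nu}Q_\delta(x^{(\nu)})\,e^{(k)},\qquad k=1,\dots,s.
\]

\begin{lem}\label{lem:lin}
Let $(A,b)$ have order $p$, and let $e^{(k)}=\O(h^{m_k})$ for $k\in\K$. Then $u^{(k)}=\O(h^{m_k+1})$ for $k\le s$. For $k\in\K$ and each smooth scalar or matrix function $\varphi$,
\begin{equation}\label{eq:swap}
 h\sum_\nu a_{k\nu}\varphi(c_\nu h)\,\frac{u^{(k)}}{\pi^{(k)}}
 =\Bigl(\int_0^{c_kh}\varphi\Bigr)\frac{u^{(k)}}{x^{(k)}}+\O(h^{p+1-d_k}).
\end{equation}
Moreover, $u=(u^{(k)})_{k\le s}$ is negligible if and only if $\zeta$ is negligible.
\end{lem}
\begin{proof}
If $c_k=0$, all terms in \eqref{eq:err} vanish. If $d_k>p$, only boundedness is needed, both for the first claim and in Lemma~\ref{lem:negl}(b). So all estimates have to be checked only for $k\in\K$. For these stages $1/\pi^{(k)}=(1+e^{(k)})/x^{(k)}$ is bounded, and
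\begin{equation}\label{eq:eps}
 \eps^{(k)}=e^{(k)}+u^{(k)}/\pi^{(k)}.
\end{equation}
By induction on $k$, using \eqref{eq:m} and Lemma~\ref{lem:tau}, equation \eqref{eq:err} gives $u^{(k)}=\O(h^{m_k+1})+\O(h|u^{(k)}|)$. This proves the first claim, and also $\eps^{(k)}=\O(h^{m_k})$.

The difference of the two main terms in \eqref{eq:swap} is
\[
 \tau_k[\varphi]\,\frac{u^{(k)}}{\pi^{(k)}}+\Bigl(\int_0^{c_kh}\varphi\Bigr)\frac{e^{(k)}u^{(k)}}{x^{(k)}}=\O(h^{2m_k+2}),
\]
which proves \eqref{eq:swap} in view of \eqref{eq:m}.

In the last sum of \eqref{eq:err} we replace $Q_\delta(y^{(\nu)})$ by $Q_\delta(x^{(\nu)})$. This changes each term by $\O(h^{m_\nu+m_k+2})=\O(h^{p+1-d_k})$. By \eqref{eq:eps} and \eqref{eq:swap}, the sum therefore equals
\[
 \zeta^{(k)}+H(c_kh)u^{(k)}+\O(h^{p+1-d_k}),\qquad H(t)=\Bigl(\int_0^tQ_\delta(y(t'))\,dt'\Bigr)\diag(y(t))^{-1}.
\]
The remainders in \eqref{eq:taylor} are $\O(h^{2m_\nu+2})$ and form a negligible family. Lemmas~\ref{lem:negl} and~\ref{lem:tau} now show that
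\[
 \bigl(I-H(c_kh)\bigr)u^{(k)}-h\sum_\nu a_{k\nu}J(c_\nu h)u^{(\nu)}=\zeta^{(k)}+r^{(k)},\qquad k=1,\dots,s,
\]
with a negligible family $r$. If $u$ is negligible, so is $\zeta$ by Lemma~\ref{lem:negl}(a).

For the converse, let $L$ multiply the $k$th member of a family by $(I-H(c_kh))^{-1}$, which exists for small $h$ since $H(0)=0$. Let $Tv=L\bigl(hA(J(c_\nu h)v_\nu)_\nu\bigr)$. Both maps preserve negligibility, and $T^s=0$ because $A$ is strictly lower triangular. Hence $u=\sum_{j<s}T^jL(\zeta+r)$ is negligible if $\zeta$ is.
\end{proof}

To prove necessity we have to read off the weights without changing them. We do this by attaching weakly fed constituents to a given PDS. Let $g_1,\dots,g_M$ be smooth functions of $(y,w)\in\R^N\times\R^M$ near $(y^n,0)$, and let $w(t)$ solve $w'=g(y(t),w)$, $w(0)=0$. Assign to each $j\le M$ a \emph{source} $\iota(j)\in\{0,\dots,N\}$. With the stages of the given PDS and $\eps_0^{(k)}=0$, define
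\begin{equation}\label{eq:probe}
 w_j^{(k)}=h\bigl(1+\delta_k\eps^{(k)}_{\iota(j)}\bigr)\sum_\nu a_{k\nu}\,g_j(y^{(\nu)},w^{(\nu)}),\qquad k=1,\dots,s+1.
\end{equation}
We call the $w_j$ \emph{probes}. A probe with source $0$ is integrated by the unmodified Runge-Kutta scheme. In particular, $t$ is available as a probe with stage values $c_kh$.

\begin{lem}\label{lem:probe}
Let the MPRK scheme have regular PWDs and order $p$.
\begin{enumerate}
\item[(a)] All probes satisfy $w^{(s+1)}=w(h)+\O(h^{p+1})$.
\item[(b)] Let $G$ be smooth with $G(t,y(t),w(t))=0$ for all small $t$. Then $v_k=G(c_kh,y^{(k)},w^{(k)})$ defines a negligible family, and $v_k=\O(h^{m_k+1})$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Writing $g_j=(g_j+B)-B$ with a large constant $B$ represents $w_j$ as the difference of two probes with the same source. So we may assume $g_j>0$.

Append to the PDS a reservoir $y_0$ and constituents $\hat y_1,\dots,\hat y_M$, all with initial value $1$. For $\kappa>0$, let constituent $\iota(j)$ be transferred into $\hat y_j$ at the rate
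\[
 \kappa\,g_j(y,w),\qquad w=(\hat y-1)/\kappa .
\]
We apply the scheme to this enlarged system and use $w$ as a variable in place of $\hat y$. The $\hat y_j$ have no destruction terms, so their stage equations take the form \eqref{eq:probe}, now with the stages and weights of the enlarged system. The equations for $y_0^{(k)},\dots,y_N^{(k)}$ form a linear system with the identity matrix at $h=0$. No negative power of $\kappa$ occurs in these equations or in the arguments of the PWDs. By (R1) and induction on $k$, the whole step is therefore smooth in $(h,\kappa)$ near $(0,0)$, including $\kappa=0$. The same holds for the exact solution.

For each small $\kappa>0$ the local error of $w$ is $\O(h^{p+1})$, so its derivatives with respect to $h$ up to order $p$ vanish at $(0,\kappa)$. By continuity they vanish at $(0,0)$. At $\kappa=0$ all new rates are zero. By (R2), the original constituents then have their original PWDs and stages, and $\eps_0^{(k)}=0$. This proves (a).

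(b) Add the equations \eqref{eq:chain} as probes with source $0$, once for $G$ and once for $G^2$. By (a), the family $v$ and its square are negligible. Lemma~\ref{lem:negl}(c) gives the estimate.
\end{proof}

\subsection{MPRK schemes of arbitrary order}

\begin{thm}\label{thm:main}
Let $s,p\ge1$ and $\delta\in\{0,1\}$. An MPRK scheme with regular PWDs has order $p$ if and only if $(A,b)$ has order $p$ and the following conditions hold for every PDS, every $y^n>0$ and $i=1,\dots,N$. First,
\begin{subequations}\label{eq:cond}
\begin{align}
 \sigma_i&=y_i(h)+\O(h^p),\label{eq:C1}\\
 e_i^{(k)}&=\O\bigl(h^{\lfloor(p-d_k)/2\rfloor}\bigr),\qquad k\in\K.\label{eq:C2}
\end{align}
Second, if $\delta=1$, then for all words $W$ and all integers $l\ge0$ with $|W|+l\le p-2$,
\begin{equation}\label{eq:C3}
 \sum_{k\in\K}(b^TW)_k\,(Ac^l)_k\,e_i^{(k)}=\O(h^{p-1-|W|-l}).
\end{equation}
If $\delta=0$, then instead, for all words with $|W|\le p-2$,
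\begin{equation}\label{eq:C4}
 \sum_{k\in\K}(b^TW)_k\Bigl(\sum_\nu a_{k\nu}D_i(x^{(\nu)})\Bigr)e_i^{(k)}=\O(h^{p-1-|W|}).
\end{equation}
\end{subequations}
The ``if'' part holds for arbitrary PWDs, regular or not.
\end{thm}
\begin{proof}
Under \eqref{eq:C2} the $e^{(k)}$ are bounded, so \eqref{eq:C3} and \eqref{eq:C4} hold trivially outside the stated ranges. Thus \eqref{eq:C4} says that $\zeta$ is negligible for $\delta=0$, and \eqref{eq:C3} says that all the families
\begin{equation}\label{eq:fam}
 \bigl(h^{l+1}(Ac^l)_k\,e^{(k)}\bigr)_{k\le s},\qquad l\ge0,
\end{equation}
are negligible.

\emph{Sufficiency.} If $\delta=1$, Taylor expansion of $Q_1(y(t))$ writes $\zeta$, up to $\O(h^{p+1})$, as a combination of the families \eqref{eq:fam} with constant matrix coefficients. So $\zeta$ is negligible for both values of $\delta$. By Lemma~\ref{lem:lin}, $u$ is negligible and $u^{(k)}=\O(h^{m_k+1})$. By \eqref{eq:taylor} and Lemma~\ref{lem:negl}, the family $(f(y^{(k)})-f(x^{(k)}))_k$ is negligible too.

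Now take $k=s+1$ in \eqref{eq:err}, where $c_{s+1}=1$. The first two terms on the right are $\O(h^{p+1})$. Condition \eqref{eq:C1} gives $\eps^{(s+1)}=\O(h^p)+\O(|u^{(s+1)}|)$. Hence $u^{(s+1)}=\O(h^{p+1})+\O(h|u^{(s+1)}|)$, and the scheme has order $p$.

\emph{Necessity.} Lemma~\ref{lem:probe}(a), applied to probes with source $0$, shows that $(A,b)$ has order $p$. Applied to $w'=1$ with source $i$, it gives $h\,y_i^{n+1}/\sigma_i=h+\O(h^{p+1})$, and \eqref{eq:C1} follows. Lemma~\ref{lem:probe}(b) with $G=y_i-y_i(t)$ shows that
\begin{equation}\label{eq:u}
 u\text{ is negligible and }u^{(k)}=\O(h^{m_k+1}).
\end{equation}
Note also that $1/\pi^{(k)}$ is bounded by (R1).

Let $\delta=1$. Take two probes with right-hand side $t^l$, one with source $i$ and one with source $0$. Their difference vanishes along the exact solution and has the stage values
\begin{equation}\label{eq:diff}
 h^{l+1}(Ac^l)_k\,\eps_i^{(k)}.
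\end{equation}
By Lemma~\ref{lem:probe}(b) this family is negligible and its $k$th member is $\O(h^{m_k+1})$. The case $l=0$ gives $\eps^{(k)}=\O(h^{m_k})$ for $k\in\K$. Together with \eqref{eq:eps} and \eqref{eq:u} this is \eqref{eq:C2}. We may now use \eqref{eq:swap} with $\varphi(t)=t^l$. It shows that the difference of \eqref{eq:diff} and the $i$th component of \eqref{eq:fam} is
\[
 \frac{(c_kh)^{l+1}}{(l+1)\,y_i(c_kh)}\,u_i^{(k)}+\O(h^{p+1-d_k})
\]
for $d_k\le p$, and this difference is bounded for all $k$. It is negligible by \eqref{eq:u} and Lemma~\ref{lem:negl}. Hence \eqref{eq:fam} is negligible, which is \eqref{eq:C3}.

Let $\delta=0$. For $k\in\K$, equations \eqref{eq:err}, \eqref{eq:u}, \eqref{eq:m} and Lemma~\ref{lem:tau} give
\[
 h\sum_\nu a_{k\nu}D_i(y^{(\nu)})\,\eps_i^{(k)}=\O(h^{m_k+1}).
\]
If $D_i(y^n)>0$, this yields \eqref{eq:C2} as before. In general, for $N\ge2$, we add $\kappa>0$ to all off-diagonal rates, which makes all $D_i(y^n)$ positive. By (R1), the Taylor coefficients of $e^{(k)}$ at $h=0$ are continuous in $\kappa\ge0$, so \eqref{eq:C2} persists at $\kappa=0$. For $N=1$ we have $e^{(k)}=0$ by (R2). Finally, \eqref{eq:u} and Lemma~\ref{lem:lin} show that $\zeta$ is negligible, which is \eqref{eq:C4}.
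\end{proof}

\begin{rem}
Let $\delta=1$. Each of the conditions \eqref{eq:C2} and \eqref{eq:C3} has the form $\sum_k\ell_ke_i^{(k)}=\O(h^r)$, where $\ell$ depends only on the tableau. Sort them by decreasing $r$, and delete each one whose $\ell$ is a linear combination of earlier ones. At most $|\K|\le s-1$ remain. So, for a tableau of order $p$, at most $s$ conditions per constituent decide whether the MPRK scheme has order $p$.

For $s=p=2$ they are $\pi^{(2)}=y^n+\O(h)$ and $\sigma=y(h)+\O(h^2)$, as in \cite{KM18a}. For $s=p=3$ they amount to \eqref{eq:C1}, $e^{(2)},e^{(3)}=\O(h)$ and $b_2c_2e^{(2)}+b_3c_3e^{(3)}=\O(h^2)$, as in \cite{KM18b}. For the classical fourth order tableau they amount to \eqref{eq:C1}, $e^{(k)}=\O(h^2)$ and $e^{(2)}+e^{(3)}+e^{(4)}=\O(h^3)$, compare \cite{IKeM25}.
\end{rem}

\begin{rem}
Neither (R1) nor (R2) can be omitted from the ``only if'' part, even for $p=2$. Consider the second order scheme of \cite{BDM03}, which has $\delta=1$, $a_{21}=1$, $b_1=b_2=\frac12$, $\pi^{(2)}=y^n$ and $\sigma=y^{(2)}$. If $\sigma_i$ is doubled whenever $D_i$ vanishes at both stages and $P_i$ does not, then $y^{n+1}$ is unchanged and (R2) still holds, but \eqref{eq:C1} fails. If instead we take $a_{21}=2$ and $\pi^{(2)}=2y^n$, then $y^{n+1}$ is again unchanged and (R1) still holds, but the tableau has only order one.
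\end{rem}

\begin{rem}
Non-negative explicit tableaux exist for every order. Given one of order $p$, run it from $y^n$ to each node of a Gauss rule of order at least $p+1$ on $[0,h]$, and apply the rule to the resulting values of $f$. This is a non-negative explicit scheme of order $p+1$.
\end{rem}

\section{MPRK schemes with a minimal number of stages}\label{sec:min}
From now on $\delta=1$. By Theorem~\ref{thm:main}, a scheme of order $p$ with regular PWDs has $b^TA^{p-1}\neq0$, so $s\ge p$.

The schemes constructed below also have a stability property. Consider a linear PDS $y'=\Lambda y$ with $p_{ij}=\Lambda_{ij}y_j$ for $i\ne j$, so that $Q_1(y)=\Lambda\diag(y)$. By Gershgorin's theorem applied to the columns, the eigenvalues of $\Lambda$ lie in the disc $|z+S|\le S$, where $S=-\operatorname{tr}\Lambda$. Let $y^*>0$ be a steady state. For the schemes below, all stages and PWDs equal $y^*$ when $y^n=y^*$. If $U_k$ and $\Pi_k$ denote the Jacobians of $y^{(k)}$ and $\pi^{(k)}$ with respect to $y^n$ at this point, differentiation of \eqref{eq:MPRK} gives
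\begin{equation}\label{eq:jac}
 U_k=I+h\Lambda\Bigl(\sum_\nu a_{k\nu}U_\nu+c_k(U_k-\Pi_k)\Bigr).
\end{equation}
We call a scheme \emph{unconditionally linearly stable} if, for all such $\Lambda$ and $y^*$ and all $h>0$, we have $U_{s+1}=R(h\Lambda)$ with a rational function $R$ of modulus less than one at every non-zero eigenvalue of $h\Lambda$. This is the spectral condition of the Lyapunov stability theory in \cite{IKoM22}.

\subsection{Regular denominators}
The bound $s\ge p$ is attained for $p\le4$, since non-negative tableaux with $s=p$ exist for these orders and the next theorem applies to them. Runge-Kutta predictors have been used to form Patankar-weights before, see \cite{NGSS26} and the references there.

\begin{thm}\label{thm:any}
For every non-negative explicit tableau of order $p$ there are regular PWDs, requiring no further linear systems or evaluations of the rates, with which the MPRK scheme has order $p$ and is unconditionally linearly stable.
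\end{thm}
\begin{proof}
Let $R_0$ be the stability polynomial of the tableau. We have $|R_0(z)|^2=1+2\operatorname{Re}z+\O(|z|^2)$ as $z\to0$, and $2\operatorname{Re}z\le-|z|^2/r$ on the disc $|z+r|\le r$. So we can fix $r>0$ such that $|R_0|<1$ on this disc, except at $z=0$. Let $\chi\colon[0,\infty)\to[0,1]$ be smooth, equal to $1$ near $0$ and equal to $0$ on $[r,\infty)$. The polynomial $\psi(x)=1+x+x^{2p}$ is positive on $\R$. Put
\[
 \langle\xi\rangle=y^n\psi\Bigl(\frac{\xi}{y^n}-1\Bigr),\qquad
 z^{(k)}=y^n+h\sum_\nu a_{k\nu}f(y^{(\nu)}),\qquad
 \theta=\chi\Bigl(h\sum_i\frac{D_i(y^n)}{y_i^n}\Bigr),
\]
and choose
\[
 \pi^{(k)}=\langle z^{(k)}\rangle\quad(k\le s),\qquad
 \sigma=\Bigl\langle\theta z^{(s+1)}+(1-\theta)\sum_kb_ky^{(k)}\Bigr\rangle .
\]
These PWDs are positive and regular. Equation \eqref{eq:MPRK} is equivalent to
\[
 \Bigl(\diag(\pi^{(k)})-h\sum_\nu a_{k\nu}Q_1(y^{(\nu)})\Bigr)\eps^{(k)}=z^{(k)}-\pi^{(k)}.
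\]
For small $h$ we have $\theta=1$, so the right-hand side is $\O(h^{2p})$ for all $k\le s+1$. Hence $\eps^{(k)}=\O(h^{2p})$, and the step differs from the Runge-Kutta step by $\O(h^{2p+1})$. This proves order $p$.

At a steady state, $\Pi_k=I+h\Lambda\sum_\nu a_{k\nu}U_\nu$ for $k\le s$, and \eqref{eq:jac} gives $U_k=\Pi_k$. Thus $I+h\Lambda\sum_kb_kU_k=R_0(h\Lambda)$ and $\Pi_{s+1}=\theta R_0(h\Lambda)+(1-\theta)\sum_kb_kU_k$, where $\theta=\chi(hS)$. Now \eqref{eq:jac} yields
\[
 R(z)=\theta R_0(z)+\frac{1-\theta}{1-z}.
\]
A non-zero eigenvalue $z$ of $h\Lambda$ satisfies $|1-z|>1$. If $\theta>0$, then $hS<r$, so also $|R_0(z)|<1$. Hence $|R(z)|<1$.
\end{proof}

This is an existence result. For large steps the linearization of these schemes is just the implicit Euler method. The customary stage-value PWDs involve no such switch, and we turn to them next.

\subsection{Stage-value denominators}
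As in \cite{KM18b,IKeM25}, we use lower order approximations and products of their powers as PWDs. Stages are saved by letting the same approximations serve as Runge-Kutta stages and as interpolation data for $\log y$.

\begin{thm}\label{thm:six}
The MPRK scheme with the tableau and the PWDs
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
0\\
\frac13&\frac13\\
\frac13&\frac16&\frac16\\
\frac23&0&\frac23&0\\
\frac12&\frac18&0&\frac38&0\\
1&\frac14&0&0&\frac34&0\\\hline
&\frac16&0&0&0&\frac23&\frac16
\end{array}
\qquad\qquad
\begin{aligned}
 \pi^{(2)}&=y^n,\\
 \pi^{(3)}&=y^{(2)},\\
 \pi^{(4)}&=(y^n)^{-1}(y^{(2)})^2,\\
 \pi^{(5)}&=(y^n)^{-1/8}(y^{(3)})^{3/4}(y^{(4)})^{3/8},\\
 \pi^{(6)}&=y^n\,(y^{(3)})^{-3}(y^{(4)})^{3},\\
 \sigma&=y^{(6)}
\end{aligned}
\]
has order four and is unconditionally linearly stable.
\end{thm}
\begin{proof}
By \eqref{eq:err} we have $u^{(k)}=\O(h^{r+1})$ provided that $\tau_k[y']=\O(h^{r+1})$, $\pi^{(k)}=x^{(k)}+\O(h^r)$, and $u^{(\nu)}=\O(h^r)$ whenever $a_{k\nu}>0$. This applies to stage $2$ with $r=1$. It then applies with $r=2$ to stages $3$ and $4$, whose rows are the trapezoidal and the midpoint rule.

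Rows $5$ and $6$ are two-point Radau rules, which are exact for quadratic polynomials. Moreover, $\log\pi^{(5)}$ and $\log\pi^{(6)}$ are the values at $h/2$ and $h$ of the quadratic which interpolates $\log y^n$, $\log y^{(3)}$, $\log y^{(4)}$ at $0$, $h/3$, $2h/3$. So $r=3$ is admissible for these stages. The update is Simpson's rule with $\sigma=y(h)+\O(h^4)$, and $r=4$ gives order four.

By \eqref{eq:jac}, the $U_k$ are rational functions of $z=h\Lambda$. Here $\Pi_k$ is the combination of the earlier $U_\nu$ whose coefficients are the exponents in $\pi^{(k)}$. With $w=z/3$ we find
\begin{gather*}
 U_2=\frac1{1-w},\qquad U_3=\frac{1-w-\frac12w^2}{(1-w)^2},\qquad U_4=\frac{1+w}{1-w},\\
 U_5=\frac{1-w-\frac98w^2}{(1-w)(1-\frac32w)},\qquad U_6=\frac{1-2w-\frac72w^2}{(1-w)^2(1-3w)},
\end{gather*}
and $(1-3w)R=1+\frac12w+2wU_5-\frac52wU_6$. Hence $R=X(w)/Y(w)$ with
\[
 X=1-\tfrac{13}2w+10w^2+\tfrac{27}4w^3-\tfrac{99}8w^4-\tfrac92w^5,\qquad Y=(1-w)^2(1-\tfrac32w)(1-3w)^2.
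\]
For real $t$,
\[
 |Y(\mathrm it)|^2-|X(\mathrm it)|^2=\tfrac{1503}{16}t^6+\tfrac{17415}{64}t^8+162\,t^{10}.
\]
The poles of $R$ are positive and $R(\infty)=\frac13$. By the maximum principle, $|R|<1$ for $\operatorname{Re}z\le0$, $z\ne0$.
\end{proof}

The last theorem shows that this scheme and the four-stage third order schemes of \cite{KM18b} are optimal in their class. Its first assertion extends \cite{KM19} from products of powers to arbitrary stage-value PWDs.

\begin{thm}\label{thm:barrier}
An MPRK scheme with $\delta=1$ and stage-value PWDs needs at least four stages for order three, and at least six stages for order four.
\end{thm}
\begin{proof}
Stages with $c_k=0$ equal $y^n$ and can be merged with the first one, and unused stages can be appended. So we assume $c_k>0$ for $k\ge2$, and we have to exclude $(p,s)=(3,3)$ and $(p,s)=(4,5)$. Let $\alpha$ be the strictly lower triangular $s\times s$ matrix with entries $\alpha_{k\nu}=\partial_\nu F_k(1,\dots,1)$, and let $\beta_\nu=\partial_\nu F_{s+1}(1,\dots,1)$. Define
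\begin{equation}\label{eq:vec}
 \lambda=(I-\alpha)c,\qquad v=C\lambda,\qquad \mu=(I-\alpha)Ac,\qquad \rho=(I-\alpha)v.
\end{equation}
These vectors have first entry zero, and $v_2=c_2^2>0$.

\emph{Step 1: conditions on $\beta$.} In the enlarged system from the proof of Lemma~\ref{lem:probe}, condition \eqref{eq:C1} for $\hat y_j$ reads
\[
 \kappa^{-1}\bigl(F_{s+1}(1+\kappa w_j^{(1)},\dots,1+\kappa w_j^{(s)})-1\bigr)-w_j(h)=\O(h^p).
\]
The left-hand side is smooth in $(h,\kappa)$ up to $\kappa=0$. Letting $\kappa\to0$ as in that proof, we obtain
\begin{equation}\label{eq:beta}
 \sum_k\beta_kw^{(k)}=w(h)+\O(h^p)\quad\text{for all probes.}
\end{equation}
For probes with source $0$ this says that the tableau $(A,A^T\beta)$ has order $p-1$. In particular $(\beta^Tc,\beta^TAc)=(1,\frac12)$, whereas $(b^Tc,b^TAc)=(\frac12,\frac16)$. Hence
\[
 V=\{x\in\R^s: x_1=0,\ b^Tx=\beta^Tx=0\}
\]
has dimension $s-3$.

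\emph{Step 2: vectors in $V$.} Consider the differences of probes \eqref{eq:diff} for $l=0$ and $l=1$, and a further probe with source $0$ whose right-hand side is the difference for $l=0$. All three vanish along the exact solution. Write $\eps_i=(\eps_i^{(k)})_{k\le s}$. Then Lemma~\ref{lem:probe}(b) and \eqref{eq:beta} give, for $\omega\in\{b,\beta\}$,
\begin{equation}\label{eq:orth}
 \omega^TC\eps_i=\O(h^{p-1}),\qquad
 \omega^T\bigl((Ac)\,\eps_i\bigr),\ \ \omega^TAC\eps_i,\ \ b^TC^2\eps_i=\O(h^{p-2}).
\end{equation}
Take $N=3$ and $y^n=(1,1,1)^T$. Near $y^n$ let $p_{21}=1$ and $p_{32}=1+\xi(1-y_1)$ with $\xi\in\R$, and let the other rates vanish. Since $\eps^{(k)}=\O(h)$, we have $y_1^{(k)}=1-c_kh+\O(h^2)$ and $y_2^{(k)}=1+\O(h^2)$. This gives $\eps_1=-h\lambda+\O(h^2)$ and $\eps_2=\O(h^2)$. Inserting these into \eqref{eq:MPRK}, we get
\[
 y_2^{(k)}=1-h^2\bigl(v_k+\xi(Ac)_k\bigr)+\O(h^3),\qquad \eps_2=-h^2(\rho+\xi\mu)+\O(h^3).
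\]
For $p=3$, \eqref{eq:orth} gives $0\ne v\in V$, which is impossible if $s=3$. From now on let $p=4$ and $s=5$, so that $\dim V=2$. Since $\xi$ is arbitrary, \eqref{eq:orth} gives
\begin{equation}\label{eq:inV}
 v,\ Av,\ \eta,\ C\mu,\ C\rho\in V,\qquad b^TCv=0,\qquad\text{where }\eta_k=\lambda_k(Ac)_k .
\end{equation}

\emph{Step 3: stages with positive weight.} Let $q=c^2-2Ac$. The rows $b^TA$ and $\beta^TA$ annihilate $v$ by \eqref{eq:inV}, and they annihilate $q$ by the order conditions of $(A,b)$ and $(A,A^T\beta)$. Their fifth entries vanish. Their restrictions to the entries $2,3,4$ are independent, because their values at $c$ and $c^2$ are $(\frac16,\frac1{12})$ and $(\frac12,\frac13)$. As $v_2=q_2\neq0$, it follows that
\begin{equation}\label{eq:vq}
 v_k=c_k^2-2(Ac)_k\quad\text{for }k\le4.
\end{equation}
From $b^Tv=b^Tq=0$ we then get $b_5v_5=b_5q_5$. Therefore
\[
 \sum_kb_kc_k\lambda_k^2=\sum_kb_k\lambda_kq_k=b^TCv-2b^T\eta=0 .
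\]
So $b_k>0$ implies $\lambda_k=v_k=\eta_k=0$. In particular $b_2=0$. The conditions $b^Tc^j=1/(j+1)$ for $j=1,2,3$ cannot be met with a single non-zero node. Hence
\begin{equation}\label{eq:b3}
 b_3=0\quad\text{implies}\quad b_4,b_5>0\ \text{ and }\ c_4\ne c_5.
\end{equation}
We also note that if $v_3,v_4\ge0$, then $Av\ge0$, and $b^TAv=0$ gives
\begin{equation}\label{eq:Av}
 (Av)_k=0\quad\text{whenever }b_k>0 .
\end{equation}

\emph{Step 4: we have $b_3=0$, and all vectors in $V$ vanish in the entries $4$ and $5$.} Suppose first that $\lambda_3\ne0$. Then $b_3=0$, so $\lambda_4=\lambda_5=0$ by \eqref{eq:b3}. If $a_{32}=0$, then \eqref{eq:vq} gives $v_3>0$ and $(Ac)_4=c_4^2/2>0$. Hence $(Av)_4>0$, contrary to \eqref{eq:Av}. So $a_{32}>0$ and $\eta_2=0\ne\eta_3$. Thus $v$ and $\eta$ form a basis of $V$, and both vanish in the entries $4$ and $5$.

Suppose now that $\lambda_3=0$. Then $a_{32}>0$ by \eqref{eq:vq}. The second and third entries of $v$ are $(c_2^2,0)$, and those of $Av$ are $(0,a_{32}c_2^2)$. So $v$ and $Av$ form a basis of $V$, and a vector in $V$ is determined by these two entries. Since $\eta_2=\eta_3=0$, we get $\eta=0$. Thus $v_4=0$ or $(Ac)_4=0$, and in both cases $v_4\ge0$ by \eqref{eq:vq}. Now \eqref{eq:Av} gives $b_3=0$. By \eqref{eq:b3} and \eqref{eq:Av}, both $v$ and $Av$ vanish in the entries $4$ and $5$.

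\emph{Step 5: the contradiction.} By Step 4 and \eqref{eq:inV}, we have $\lambda_k=\mu_k=\rho_k=0$ for $k=4,5$. For the vectors $T_k=(c_k,(Ac)_k,v_k)\in\R^3$, this means by \eqref{eq:vec} that $T_k=\sum_{\nu<k}\alpha_{k\nu}T_\nu$ for $k=4,5$. As $T_1=0$, all $T_k$ lie in the span of $T_2$ and $T_3$. On the other hand, $q_4=q_5=0$ by Step 3, so
\[
 T_2=(c_2,0,c_2^2),\qquad T_4=(c_4,\tfrac12c_4^2,0),\qquad T_5=(c_5,\tfrac12c_5^2,0).
\]
These three vectors are linearly independent because $c_4\neq c_5$, a contradiction.
\end{proof}

\section{Summary and Outlook}
For MPRK schemes with regular PWDs, the order is characterized by the order of the tableau together with the explicit conditions \eqref{eq:cond}. This holds for every order, every number of stages and both values of $\delta$. With conservative stages, the orders one to four require exactly $1,2,3,4$ linear systems for regular PWDs, and exactly $1,2,4,6$ for stage-value PWDs. Both fourth order minima are attained by unconditionally linearly stable schemes.

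The analysis concerns the limit $h\to0$ at fixed positive data. It makes no claim about accuracy in the stiff regime or near vanishing constituents, and we have not tested the new schemes numerically. Patankar-type schemes with negative Runge-Kutta coefficients, such as most of those in \cite{OT20}, are not covered, since Lemma~\ref{lem:negl}(c) relies on non-negativity. The minimal number of stages for order five and higher remains open.

\end{document}
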